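# An operator form of Frenkel's formula and the sharp rate of Petz recovery for positive maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correa da Silva, Fröb, Lechner and Sangaletti proved that, on any von Neumann algebra, Araki's relative entropy is an integral of hockey-stick divergences. We prove an operator identity of which this is one expectation value, and a closed formula for all hockey-stick $f$-divergences. We then prove a remainder term for the resulting data processing inequality under maps that are merely positive. If such a map decreases the relative entropy by at most $\delta$, then one positive map recovers both states up to $4\sqrt{\delta\log(2e/\delta)}$. For $\varphi\le\lambda\psi$ we determine the worst-case error of the Petz map of $\psi$ up to a universal constant.

## 1. Introduction

Let $M$ be a von Neumann algebra, and let $S(\varphi|\psi)$ be Araki's relative entropy of $\varphi,\psi\in M_*^+$. For $t\ge0$, the hockey-stick divergence and the Neyman–Pearson test are
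$$E_t(\varphi|\psi)=\|(\varphi-t\psi)_+\|=\max_{0\le x\le1}(\varphi-t\psi)(x),\qquad p_t(\varphi|\psi)=s\big((\varphi-t\psi)_+\big),$$
where $s(\cdot)$ is the support projection. The test $p_t$ is the smallest maximiser. For convex $f\in C^2(0,\infty)$, the divergence of [HT, CFLS] is, after a change of variable,
$$D_f(\varphi|\psi)=\int_1^\infty f''(t)\|(\varphi-t\psi)_+\|\,dt+\int_0^1 f''(t)\|(\varphi-t\psi)_-\|\,dt+\varphi(1)-\psi(1).$$

### Known results

The main theorem of [CFLS], obtained independently in [KSLC], is
$$D_{f_0}(\varphi|\psi)=S(\varphi|\psi),\qquad f_0(t)=t\log t. \tag{1}$$
It extends results for matrices [Fr], for $B(\mathcal H)$ [Je24] and for approximately finite-dimensional algebras [vLW]. Hiai, Mosonyi and Tomamichel [HMT] express $D_f$ through Neyman–Pearson error probabilities. Operator-valued versions of (1) and trace formulas for $D_f$ are known for matrices and, in part, for bounded operators [CL, LHC, Fd, CFLS, KSLC, YG]. These do not cover type III algebras, whose states have no bounded densities.

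Let $T:N\to M$ be normal, unital and positive, and write $\hat\varphi=\varphi\circ T$. The loss
$$\ell_{\varphi,\psi}(t)=E_t(\varphi|\psi)-E_t(\hat\varphi|\hat\psi)$$
is nonnegative. If $D_f(\varphi|\psi)<\infty$, then
$$D_f(\varphi|\psi)-D_f(\hat\varphi|\hat\psi)=\int_0^\infty f''(t)\,\ell_{\varphi,\psi}(t)\,dt. \tag{2}$$
Thus (1) gives data processing for $S$ under positive maps. The following is known about equality and near-equality.

- For 2-positive $T$, equality implies recovery by the Petz map [Pe]. Near-equality implies approximate recovery by an average of rotated Petz maps [JRSWW, FH].
- For completely positive $T$, the error of the ordinary Petz map is estimated in [CV, GW]. The resolvent method used there can give the rate in (4) below when $\varphi\le\lambda\psi$. It relies on the Schwarz inequality, which fails for positive maps.
- For positive $T$, van Luijk and Wilming [vLW] settle the equality case in finite dimensions. They leave open both the von Neumann algebra case and approximate recovery. Jenčová and van Luijk [JvL] settle the equality case for $\alpha$-$z$ Rényi divergences on von Neumann algebras.

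### New results

Let $h_\varphi$ be the Haagerup density of $\varphi$, and let $\tau$ be the canonical trace on the continuous core of $M$.

**Theorem A.** Let $M$ be any von Neumann algebra, let $\varphi,\psi\in M_*^+$, and put $p_t=p_t(\varphi|\psi)$.

(a) For every $\chi\in M_*^+$ with $S(\chi|\varphi)<\infty$,
$$S(\chi|\psi)-S(\chi|\varphi)=\int_1^\infty\chi(p_t)\frac{dt}t-\int_0^1\chi(1-p_t)\frac{dt}t, \tag{3}$$
and the last integral is finite.

(b) If $\varphi,\psi$ are faithful and each is dominated by a multiple of the other, then the Connes cocycle satisfies
$$-i\frac d{ds}[D\varphi:D\psi]_s\Big|_{s=0}=\int_1^\infty p_t\frac{dt}t-\int_0^1(1-p_t)\frac{dt}t .$$

(c) Put $Z=(1+h_\psi)^{-1/2}(1+h_\varphi)(1+h_\psi)^{-1/2}$. For every convex $f\in C^2(0,\infty)$,
$$D_f(\varphi|\psi)=\tau(F(Z))+\varphi(1)-\psi(1),\qquad F(r)=\int_1^r(t-1)f''(t)\,dt\ge0 .$$

Formula (1) is the case $\chi=\varphi$ of (3). Our proof uses neither (1) nor Haagerup reduction.

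For a normal state $\omega$, let $R_\omega:N_*\to M_*$ be the Petz map of $T$. It is positive, maps states to states, and satisfies $R_\omega\hat\omega=\omega$.

**Theorem B.** Let $T:N\to M$ be a normal unital positive map between arbitrary von Neumann algebras. Let $\varphi,\psi$ be normal states on $M$, and let $0<\delta\le1$.

(a) Suppose that $S(\varphi|\psi)<\infty$ and $S(\varphi|\psi)-S(\hat\varphi|\hat\psi)\le\delta$. Then, for every $\lambda\ge1$,
$$\|\varphi-R_\psi\hat\varphi\|\le10\sqrt{\delta\log(e\lambda/\delta)}+4\sqrt{E_\lambda(\varphi|\psi)}. \tag{4}$$
The last term vanishes if $\varphi\le\lambda\psi$. In all cases,
$$\|\varphi-R_\psi\hat\varphi\|\le10\sqrt{\delta\log(e/\delta)}+14\big(\delta\,S(\varphi|\psi)\big)^{1/4}. \tag{5}$$

(b) Suppose only that $\int_0^\infty2(1+t)^{-3}\ell_{\varphi,\psi}(t)\,dt\le\delta$. Then, with $\mu=(\varphi+\psi)/2$,
$$\|\varphi-R_\mu\hat\varphi\|=\|\psi-R_\mu\hat\psi\|\le4\sqrt{\delta\log(2e/\delta)}. \tag{6}$$

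By (2), the hypothesis of (b) holds whenever a finite $D_f$ with $f''(t)\ge2(1+t)^{-3}$ decreases by at most $\delta$. This includes the relative entropy. The bound (6) depends on neither the algebras nor the states.

Letting $\delta\to0$ in (5) proves Petz's equality theorem for positive maps on all von Neumann algebras. To my knowledge, no recovery bound in terms of the relative entropy loss was known for general positive maps, even for matrices.

The logarithms cannot be removed.

**Theorem C.** Let $\lambda\ge3/2$ and $0<\delta\le1$. There are a unital $*$-homomorphism $T$ of finite-dimensional algebras and states $\varphi\le\lambda\psi$ with $S(\varphi|\psi)-S(\hat\varphi|\hat\psi)\le\delta$ and
$$\|\varphi-R_\psi\hat\varphi\|\ge\tfrac1{30}\min\Big\{1,\sqrt{\delta\log(e\lambda/\delta)}\Big\}.$$
There is also such a map $T$ and a pair of states with relative entropy loss at most $\delta$ for which the error in (6) is at least $\frac1{120}\sqrt{\delta\log(2e/\delta)}$.

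In particular, the error of $R_\psi$ does not tend to zero with $\delta$ uniformly in the states, even for subalgebras. For merely positive $T$, we do not decide whether a different recovery map can remove the logarithm.

## 2. Standard facts

**(F1) The core** [Te, Ch. II]. Let $\mathcal C$ be the continuous core of $M$, with trace $\tau$ and dual action $\theta$. The fixed-point algebra of $\theta$ is $M$. Products are taken in the $*$-algebra $\tilde{\mathcal C}$ of $\tau$-measurable operators.

The map $\eta\mapsto h_\eta$ identifies the $M$-bimodule $M_*$ with $L^1(M)=\{h\in\tilde{\mathcal C}:\theta_s(h)=e^{-s}h\}$. It preserves positivity, supports and Jordan decompositions, and $\eta(x)=\operatorname{tr}(h_\eta x)$. Hölder's inequality holds in the spaces $L^p(M)$. Moreover,
$$\tau\big(1_{(r,\infty)}(h_\eta)\big)=\|\eta_+\|/r\qquad(\eta=\eta^*,\ r>0), \tag{7}$$
$$\tau\big(h_\eta^{1/2}Yh_\eta^{1/2}\big)=\eta\Big(\int_{\mathbb R}\theta_s(Y)\,ds\Big)\qquad(\eta\ge0,\ Y\in\mathcal C_+). \tag{8}$$

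**(F2) Domination.** Let $\omega\in M_*^+$ be faithful. If $0\le\eta\le\lambda\omega$, then $h_\eta^{1/2}=b\,h_\omega^{1/2}$ for some $b\in M$ with $\|b\|^2\le\lambda$. Hence $h_\eta=h_\omega^{1/2}b^*b\,h_\omega^{1/2}$. The space $h_\omega^{1/2}Mh_\omega^{1/2}$ is dense in $L^1(M)$.

**(F3) Cocycles and relative Hamiltonians** [Ta, §VIII.3], [Ar73], [OP, Ch. 12]. Let $\rho,\omega$ be faithful, with $e^{-L}\omega\le\rho\le e^L\omega$. The cocycle $c(is)=[D\rho:D\omega]_s=h_\rho^{is}h_\omega^{-is}$ extends to a $\sigma$-weakly continuous $M$-valued function on $|\operatorname{Re}z|\le\frac12$, holomorphic in the interior. It satisfies $\|c(z)\|\le e^{L|\operatorname{Re}z|}$ and
$$c(z)h_\omega^z=h_\rho^z,\qquad h_\rho^z\,c(-z)=h_\omega^z\qquad(0\le\operatorname{Re}z\le\tfrac12). \tag{9}$$
The self-adjoint element $k(\rho,\omega)=c'(0)\in M$ is Araki's relative Hamiltonian. One has $\log h_\rho=\log h_\omega+k(\rho,\omega)$, and
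$$S(\chi|\omega)=S(\chi|\rho)+\chi\big(k(\rho,\omega)\big)\qquad(\chi\in M_*^+). \tag{10}$$

**(F4) Relative entropy** [Ar77]. The quantity $S(\chi|\psi)$ is decreasing in $\psi$ and continuous along decreasing norm-convergent sequences $\psi_n$. It satisfies $S(\chi|a\psi)=S(\chi|\psi)-\chi(1)\log a$, and it is unchanged by compression to a corner containing both supports. Applying $-\log x\ge2-2\sqrt x$ to the relative modular operator gives
$$\|h_\psi^{1/2}-h_\nu^{1/2}\|_2^2\le S(\psi|\nu)+\nu(1)-\psi(1). \tag{11}$$

**(F5) The Petz map** [Je18], [JvL, §2.1]. If $\omega$ and $\hat\omega$ are faithful, then
$$R_\omega\big(h_{\hat\omega}^{1/2}y\,h_{\hat\omega}^{1/2}\big)=h_\omega^{1/2}T(y)h_\omega^{1/2}\qquad(y\in N)$$
defines the predual of a normal unital positive map. Both $T$ and $R_\omega$ are contractions, by the Russo–Dye theorem.

For general $\omega$, put $q=s(\omega)$ and $\hat q=s(\hat\omega)$. One applies the definition to the unital map $y\mapsto qT(y)q$ from $\hat qN\hat q$ to $qMq$, and extends by $\eta\mapsto R_\omega(\hat q\eta\hat q)+\eta(1-\hat q)\omega$. When all states considered are supported under $q$, we may therefore assume that $\omega$ and $\hat\omega$ are faithful.

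**Measurability.** If $t_n\to t$, every $\sigma$-weak cluster point of $(p_{t_n})$ maximises $\varphi-t\psi$ on $\{0\le x\le1\}$, and so dominates $p_t$. Thus $t\mapsto\chi(p_t)$ is lower semicontinuous for $\chi\in M_*^+$. Operator-valued integrals below are $\sigma$-weak.

## 3. Proof of Theorem A

For matrices, Yoeli and Gour [YG] derive (1), a formula for $D_f$, and the layer-cake theorem of [CL] from Sylvester's law of inertia. We carry out their counting argument in the core, where (7) replaces integration over a shift parameter.

For self-adjoint $X\in\tilde{\mathcal C}$, put $n(X)=\tau(1_{(0,\infty)}(X))$.

**Lemma 1.** If $G$ is invertible in $\tilde{\mathcal C}$, then $n(G^*XG)=n(X)$.

*Proof.* Let $Y=G^*XG$ and $q=1_{(0,\infty)}(Y)$, and let $q'$ be the left support of $Gq$. The right support of $Gq$ is $q$, so $q'\sim q$. Since $(1-q)G^{-1}Gq=0$, we have $(1-q)G^{-1}q'=0$.

Put $q_0=q'\wedge1_{(-\infty,0]}(X)$ and $v=G^{-1}q_0$. Then $v=qv$, so
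$$v^*Y_+v=v^*Yv=q_0Xq_0\le0.$$
Hence $v=qv=0$, and $q_0=0$. Kaplansky's formula gives $q'\precsim1_{(0,\infty)}(X)$, so $n(Y)\le n(X)$. The reverse inequality follows by symmetry. ∎

**Proof of (c).** With $G=(1+h_\psi)^{-1/2}$ we have $Z-t=G\big(h_{\varphi-t\psi}-(t-1)\big)G$. Lemma 1 and (7) give
$$n(Z-t)=\frac{\|(\varphi-t\psi)_+\|}{t-1}\quad(t>1),\qquad n(t-Z)=\frac{\|(\varphi-t\psi)_-\|}{1-t}\quad(0<t<1).$$
Multiply by $|t-1|f''(t)$, integrate, and apply Tonelli's theorem. ∎

Fix a faithful $\omega\in M_*^+$ and write $h=h_\omega$. For $y\in M$, let $\eta_y$ be the functional with density $h^{1/2}yh^{1/2}$. Put $b=h^{1/2}(1+h)^{-1}$. For $y\ge0$ define
$$\mathcal A(y)=\int_{\mathbb R}\theta_s(byb)\,ds=\int_0^\infty\frac{h^{1/2}}{h+r}\,y\,\frac{h^{1/2}}{h+r}\,dr .$$
We have $\mathcal A(1)=1$, and $\mathcal A(y)$ is $\theta$-invariant. So $\mathcal A$ extends to a unital positive map $M\to M$.

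**Lemma 2.** For $d\in M_+$ and $\varepsilon>0$,
$$\mathcal A(d)=\int_0^\infty p_t(\eta_d|\omega)\,dt,\qquad \frac{\varepsilon\,\mathcal A(d)}{1+\varepsilon\|d\|}\le k(\omega+\varepsilon\eta_d,\omega)\le\varepsilon\,\mathcal A(d).$$

*Proof.* Consider the bilinear form $Q(x,y)=\eta_x(\mathcal A(y))$, and put $g=h(1+h)^{-1}$. For $x,y\ge0$, formula (8) and the trace property give
$$Q(x,y)=\tau\big(y^{1/2}b\,h_{\eta_x}b\,y^{1/2}\big)=\tau\big(|x^{1/2}g\,y^{1/2}|^2\big).$$
Hence $Q$ is symmetric, and $Q(x,x)=\tau(C^2)$ with $C=g^{1/2}xg^{1/2}$. With $G=(1+h)^{-1/2}$ we have $C-t=G(h_{\eta_x-t\omega}-t)G$. By Lemma 1 and (7),
$$Q(x,x)=\int_0^\infty2t\,n(C-t)\,dt=2\int_0^\infty E_t(\eta_x|\omega)\,dt\qquad(x\ge0).$$

Write $p_t=p_t(\eta_d|\omega)$ and $P=\int_0^\infty p_t\,dt$. The integrand vanishes for $t\ge\|d\|$. Replacing $d$ by $d+1$ adds $1$ to both $P$ and $\mathcal A(d)$, so we may assume that $d$ is invertible. For $y=y^*$ and small real $s$, we then have $d+sy\ge0$ and
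$$E_t(\eta_{d+sy}|\omega)\ge E_t(\eta_d|\omega)+s\,\eta_y(p_t).$$
Integration gives $sQ(y,d)+\frac12s^2Q(y,y)\ge s\,\eta_y(P)$. Since $s$ may have either sign, $\eta_y(\mathcal A(d))=\eta_y(P)$. By the density statement in (F2), $\mathcal A(d)=P$.

For the inequalities, put $h_\varepsilon=h+\varepsilon h^{1/2}dh^{1/2}$ and $X_r=(\frac h{h+r})^{1/2}d\,(\frac h{h+r})^{1/2}$. Then $0\le X_r\le\|d\|$, and
$$(h+r)^{-1}-(h_\varepsilon+r)^{-1}=(h+r)^{-1/2}\frac{\varepsilon X_r}{1+\varepsilon X_r}(h+r)^{-1/2}.$$
The right side lies between $\varepsilon/(1+\varepsilon\|d\|)$ and $\varepsilon$ times the integrand of $\mathcal A(d)$.

Take expectations in a vector from the common domain of $\log h$ and $\log h_\varepsilon$, and integrate over $r>0$. By the spectral theorem, the left side gives the expectation of $\log h_\varepsilon-\log h=k(\omega+\varepsilon\eta_d,\omega)$. This domain is dense, so the inequalities follow. ∎

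**Proof of (a).** Since $s(\chi)\le s(\varphi)$, we may compress and assume that $\varphi+\psi$ is faithful. For $a>0$ put $\omega_a=\psi+a\varphi$ and $K(a)=k(\omega_a,\omega_1)$. Then $K(a+\varepsilon)-K(a)=k(\omega_a+\varepsilon\varphi,\omega_a)$.

By Lemma 2, $K$ is locally Lipschitz, with right derivative
$$\int_0^{1/a}p_s(\varphi|\omega_a)\,ds=\int_0^\infty\frac{p_t}{(1+at)^2}\,dt .$$
Here we substituted $s=t/(1+at)$, for which $\varphi-s\omega_a=(\varphi-t\psi)/(1+at)$. Integrating in $a$ and using (10), we get
$$S(\chi|\omega_a)=S_1-\int_0^\infty\Big(\frac a{1+at}-\frac1{1+t}\Big)\chi(p_t)\,dt,$$
where $S_1=S(\chi|\omega_1)\le S(\chi|\varphi)$ is finite. The bracket has integral $\log a$, so also
$$S(\chi|\omega_a/a)=S_1+\int_0^\infty\Big(\frac a{1+at}-\frac1{1+t}\Big)\chi(1-p_t)\,dt.$$
Let $a\downarrow0$ in the first identity and $a\uparrow\infty$ in the second. By (F4) and monotone convergence,
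$$S(\chi|\psi)=S_1+\int_0^\infty\frac{\chi(p_t)}{1+t}\,dt,\qquad S(\chi|\varphi)=S_1+\int_0^\infty\frac{\chi(1-p_t)}{t(1+t)}\,dt .$$
The last integral is finite by hypothesis. Subtracting gives (3), because $\int_0^1\frac{dt}{1+t}=\int_1^\infty\frac{dt}{t(1+t)}$. ∎

**Proof of (b).** Here $p_t=1$ for small $t$ and $p_t=0$ for large $t$, so both sides belong to $M$. By (3) and (10), they have the same expectation in every positive $\chi$ dominated by a multiple of $\varphi$. Such $\chi$ span a dense subspace of $M_*$. ∎

**Deduction of (1).** The number $-\psi(p_t)$ is a subgradient of the convex Lipschitz function $t\mapsto E_t=E_t(\varphi|\psi)$. Hence $\int_0^\infty\psi(p_t)\,dt=\varphi(1)-E_\infty$, where $E_\infty=\lim_{t\to\infty}E_t$. Taking $\chi=\varphi$ in (3) and using $\varphi(p_t)=E_t+t\psi(p_t)$ gives
$$S(\varphi|\psi)=\int_1^\infty E_t\frac{dt}t+\int_0^1\big(E_t-\varphi(1)\big)\frac{dt}t+\varphi(1)-E_\infty .$$
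If $E_\infty>0$, the first integral is infinite, so the term $E_\infty$ may always be dropped. Since $\|(\varphi-t\psi)_-\|=E_t-\varphi(1)+t\psi(1)$, this is (1).

## 4. Proof of Theorem B

From now on we identify functionals with their densities, and write $\rho^{1/2}$ for $h_\rho^{1/2}$.

Complex interpolation was used for data processing under positive maps in [MR], and for recovery under channels in [JRSWW]. The latter argument needs a Stinespring dilation. We work instead with an $L^1$-valued holomorphic function that joins a state to its recovered version. The entropy loss controls the imaginary part of this function on the boundary of a strip.

**Proposition 3.** Let $\rho,\omega$ be normal states with $\omega,\hat\omega$ faithful and $e^{-L}\omega\le\rho\le e^L\omega$. Put $\gamma=S(\rho|\omega)-S(\hat\rho|\hat\omega)$. For every $\Lambda\ge0$,
$$\|\rho-R_\omega\hat\rho\|\le\frac1\pi\sqrt{8\gamma(1+\Lambda)}+e^{L-\Lambda/2}.$$

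*Proof.* **Step 1: the holomorphic function.** Let $c$ and $\hat c$ be the functions of (F3) for $(\rho,\omega)$ and $(\hat\rho,\hat\omega)$. The same $L$ serves for both. Put $c^\#(z)=c(\bar z)^*$, and define $\hat c^\#$ likewise. For $0\le\operatorname{Re}w\le\frac12$, formula (9) gives
$$c(w)\,\omega^{1/2}=\rho^{1/2}c(w-\tfrac12),\qquad \omega^{1/2}c^\#(w)=c^\#(w-\tfrac12)\,\rho^{1/2}. \tag{12}$$
The same identities hold with hats. With $w=(1-z)/2$, define $H(z)\in L^1(M)$ by
$$H(z)=\rho^{1/2}\,c(-\tfrac z2)\;T\big(\hat c^\#(\tfrac z2)\,\hat c(\tfrac z2)\big)\;c^\#(-\tfrac z2)\,\rho^{1/2}\qquad(|\operatorname{Re}z|<1), \tag{13}$$
$$H(z)=c(w)\;R_\omega\big(\hat c^\#(-w)\,\hat\rho\;\hat c(-w)\big)\;c^\#(w)\qquad(0<\operatorname{Re}z<2). \tag{14}$$
The two definitions agree on the overlap. Indeed, by (12) and (F5), both equal
$$c(w)\,R_\omega\big(\hat\omega^{1/2}\hat c^\#(\tfrac z2)\,\hat c(\tfrac z2)\,\hat\omega^{1/2}\big)\,c^\#(w).$$
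Thus $H$ is bounded and holomorphic on $-1<\operatorname{Re}z<2$, and
$$H(0)=\rho,\qquad H(1)=R_\omega\hat\rho,\qquad H(\bar z)=H(z)^*.$$

For real $t$, formula (13) gives $\|H(it)\|\le1$. Formula (14) gives $\|H(1+it)\|\le1$ and $\|H(\frac32+it)\|\le e^L$. By the three-lines theorem, $\|H(z)\|\le1$ for $0\le\operatorname{Re}z\le1$.

**Step 2: the boundary estimate.** Let $\zeta(z)=\operatorname{tr}H(z)$, so that $\zeta(0)=1$. By (13) and (10),
$$\zeta'(0)=\hat\rho\big(k(\hat\rho,\hat\omega)\big)-\rho\big(k(\rho,\omega)\big)=-\gamma .$$
For $0<s<1$, the Poisson formula for the strip reads
$$1-\zeta(s)=\frac{\sin\pi s}2\int_{\mathbb R}\Big[\frac{1-\operatorname{Re}\zeta(it)}{\cosh\pi t-\cos\pi s}+\frac{1-\operatorname{Re}\zeta(1+it)}{\cosh\pi t+\cos\pi s}\Big]dt .$$
The integrand is nonnegative. Divide by $s$, let $s\downarrow0$, and apply Fatou's lemma:
$$\frac\pi4\int_{\mathbb R}\Big[\frac{1-\operatorname{Re}\zeta(it)}{\sinh^2(\pi t/2)}+\frac{1-\operatorname{Re}\zeta(1+it)}{\cosh^2(\pi t/2)}\Big]dt\le\gamma .$$

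Fix $x=x^*\in M$ with $\|x\|\le1$. Put $u(z)=\operatorname{tr}(H(z)x)$, and put $v_j(t)=\operatorname{Im}u(j+it)$ for $j=0,1$. For every real $\alpha$ we have $\|\cos\alpha-ix\sin\alpha\|\le1$. Pairing this element with $H(z)$ gives
$$\cos\alpha\,\operatorname{Re}\zeta(z)+\sin\alpha\,\operatorname{Im}u(z)\le1\qquad(0\le\operatorname{Re}z\le1).$$
Therefore $(\operatorname{Im}u)^2\le1-(\operatorname{Re}\zeta)^2\le2(1-\operatorname{Re}\zeta)$ on the closed strip, and
$$\int_{\mathbb R}\Big[\frac{v_0(t)^2}{\sinh^2(\pi t/2)}+\frac{v_1(t)^2}{\cosh^2(\pi t/2)}\Big]dt\le\frac{8\gamma}\pi . \tag{15}$$

**Step 3: reconstruction from the imaginary part.** Integrate $u(z)/\sin\pi z$ around the boundary of the strip, indented at the poles $0$ and $1$. Since $u(0)$ and $u(1)$ are real, taking imaginary parts gives
$$u(1)-u(0)=\int_{\mathbb R}\frac{v_0(t)+v_1(t)}{\sinh\pi t}\,dt=I+J,$$
where
$$I=\int_{\mathbb R}\frac{v_0(t)+(1-\cos\Lambda t)\,v_1(t)}{\sinh\pi t}\,dt,\qquad J=\int_{\mathbb R}\frac{v_1(t)\cos\Lambda t}{\sinh\pi t}\,dt .$$

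To bound $I$, write $\sinh\pi t=2\sinh(\pi t/2)\cosh(\pi t/2)$, and note that
$$\int_{\mathbb R}\frac{dt}{4\cosh^2(\pi t/2)}=\frac1\pi,\qquad\int_{\mathbb R}\frac{(1-\cos\Lambda t)^2}{4\sinh^2(\pi t/2)}\,dt\le\int_{\mathbb R}\frac{(1-\cos\Lambda t)^2}{\pi^2t^2}\,dt=\frac\Lambda\pi .$$
The Cauchy–Schwarz inequality and (15) give $|I|\le\pi^{-1}\sqrt{8\gamma(1+\Lambda)}$.

To bound $J$, consider
$$V(t)=\frac{u(1+it)-u(1-it)}{2i\sinh\pi t}.$$
This function is even and holomorphic on $|\operatorname{Im}t|<1$, and it decays exponentially as $\operatorname{Re}t\to\pm\infty$. For real $t$ it equals $v_1(t)/\sinh\pi t$. By Step 1, $|V(t+\frac i2)|\le e^L/\cosh\pi t$ for real $t$. Shifting the contour to $\mathbb R+\frac i2$ gives
$$|J|=\Big|\int_{\mathbb R}V(t)e^{i\Lambda t}dt\Big|\le e^{L-\Lambda/2}\int_{\mathbb R}\frac{dt}{\cosh\pi t}=e^{L-\Lambda/2}.$$
Since $H(1)-H(0)$ is self-adjoint, taking the supremum over $x$ completes the proof. ∎

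**Corollary 4.** Let $\varphi\le\lambda\omega$ be normal states, let $0<\delta\le1$, and suppose that $\int_0^\infty\ell_{\varphi,\omega}(s)\frac{ds}{1+s}\le\delta$. Then
$$\|\varphi-R_\omega\hat\varphi\|\le4\sqrt{\delta\log(e\lambda/\delta)}.$$

*Proof.* By (F5) we may assume that $\omega$ and $\hat\omega$ are faithful. The state $\rho=(\varphi+\omega)/2$ satisfies the hypothesis of Proposition 3 with $e^L=2\lambda$.

We have $\ell_{\rho,\omega}(t)=\frac12\ell_{\varphi,\omega}(2t-1)$ for $t\ge\frac12$, and $\ell_{\rho,\omega}(t)=0$ for $t<\frac12$. By (1) and (2), $\gamma\le\delta/2$. Put $m=\log(e\lambda/\delta)\ge1$ and $\Lambda=2m+1$. Since $R_\omega\hat\omega=\omega$,
$$\|\varphi-R_\omega\hat\varphi\|=2\|\rho-R_\omega\hat\rho\|\le\frac4\pi\sqrt{\delta(2m+2)}+4e^{-3/2}\delta\le4\sqrt{\delta m}.\qquad∎$$

**Proof of Theorem B.** For $0<a\le1$, put $\nu=\psi+a\varphi$ and $\omega=\nu/(1+a)$. Then $\varphi\le(1+a^{-1})\omega$. With $s=(1+a)t/(1+at)$ we have $\varphi-s\omega=(\varphi-t\psi)/(1+at)$, so
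$$\ell_{\varphi,\omega}(s)=\frac{\ell_{\varphi,\psi}(t)}{1+at},\qquad\int_0^\infty\frac{\ell_{\varphi,\omega}(s)}{1+s}\,ds=\int_0^\infty\frac{(1+a)\,\ell_{\varphi,\psi}(t)}{(1+at)^2\,(1+(1+2a)t)}\,dt . \tag{16}$$

*Part (b).* For $a=1$ we have $\omega=\mu$, and the weight on the right of (16) is at most $2(1+t)^{-3}$. Apply Corollary 4 with $\lambda=2$. The two errors in (6) are equal because $R_\mu\hat\mu=\mu$.

*Part (a).* Since $s(\varphi)\le s(\psi)$, we may assume that $\psi$ and $\hat\psi$ are faithful. Put $m=\log(e\lambda/\delta)$ and $a=\delta/\lambda$.

The weight in (16) is at most $1/t$, so the integral is at most $\delta$, by (1) and (2). Also $\varphi\le(2\lambda/\delta)\,\omega$ and $\log(2e\lambda/\delta^2)\le2m$. Corollary 4 gives
$$\|\varphi-R_\omega\hat\varphi\|\le4\sqrt{2\delta m}. \tag{17}$$

It remains to compare $R_\omega$ with $R_\psi$. By (F2), there are contractions $b\in M$ and $\hat b\in N$, and an element $y\in N$, such that
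$$\psi^{1/2}=b\,\nu^{1/2},\qquad\hat\psi^{1/2}=\hat b\,\hat\nu^{1/2},\qquad\hat\varphi=\hat\nu^{1/2}y\,\hat\nu^{1/2}.$$
Then $R_\psi(\hat b\hat\varphi\hat b^*)=\psi^{1/2}T(y)\psi^{1/2}=b\,(R_\omega\hat\varphi)\,b^*$. Hence
$$\|\varphi-R_\psi\hat\varphi\|\le\|\varphi-b\varphi b^*\|+\|\varphi-R_\omega\hat\varphi\|+\|\hat b\hat\varphi\hat b^*-\hat\varphi\| . \tag{18}$$

By Hölder's inequality, the first term is at most $2\|(1-b)\varphi^{1/2}\|_2$. Using $a\varphi\le\nu$, then (11), and then (1) with the substitution $s=1/(1+at)$, we obtain
$$\begin{aligned}\|(1-b)\varphi^{1/2}\|_2^2&\le\frac1a\|\nu^{1/2}-\psi^{1/2}\|_2^2\le\frac{S(\psi|\nu)+a}a\\&=\frac1a\int_0^1\|(\psi-s\nu)_-\|\frac{ds}s=\int_0^\infty\frac{a\,E_t(\varphi|\psi)}{(1+at)^2}\,dt .\end{aligned}$$
Since $E_t$ is decreasing and at most $1$, the last integral is at most $a\lambda+E_\lambda(\varphi|\psi)=\delta+E_\lambda(\varphi|\psi)$.

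The same argument bounds the third term of (18), because $E_\lambda(\hat\varphi|\hat\psi)\le E_\lambda(\varphi|\psi)$. Together with (17) and $4\sqrt2+4<10$, this proves (4).

Finally, (1) gives $E_\lambda(\varphi|\psi)\log\lambda\le S(\varphi|\psi)$. If $S(\varphi|\psi)>0$, choose $\log\lambda=\sqrt{S(\varphi|\psi)/\delta}$ in (4) to obtain (5). If $S(\varphi|\psi)=0$, then $\varphi=\psi$ and the error is zero. ∎

## 5. Proof of Theorem C

Put
$$m=\log(e\lambda/\delta),\qquad n=\lceil m/4\rceil,\qquad\varepsilon^2=\frac{\min\{1,\delta m\}}{450}.$$
Let $\xi_0,\dots,\xi_n$ be the standard basis of $\mathbb C^{n+1}$. Let $B=\operatorname{diag}(b_0,\dots,b_n)$, where $b_j=e^{-2j}$ for $j\ge1$ and $b_0=1-\sum_{j\ge1}b_j>\frac56$. Define
$$v=n^{-1/2}\sum_{j=1}^n\xi_j,\qquad A=B^{1/2}\big(1-\tfrac34|v\rangle\langle v|\big)B^{1/2},\qquad\xi=\sqrt{1-\varepsilon^2}\,\xi_0+\varepsilon v .$$
Then $B/4\le A\le B$ and $A\xi_0=B\xi_0=b_0\xi_0$. Take
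$$T:M_{n+1}\to M_{n+1}\oplus M_{n+1},\quad T(y)=y\oplus y,\qquad\varphi=|\xi\rangle\langle\xi|\oplus0,\qquad\psi=A\oplus(B-A).$$
Thus $\hat\varphi=|\xi\rangle\langle\xi|$ and $\hat\psi=B$.

*Domination.* Using $e^{2n}\le e^{m/2+2}$ and $m\le e^{m/2}$, we find
$$\langle\xi,A^{-1}\xi\rangle\le\frac65+4\varepsilon^2e^{2n}\le\frac65+\frac{4e^3}{450}\lambda\le\lambda .$$
Hence $\varphi\le\lambda\psi$.

*Entropy loss.* The loss is $\varepsilon^2\langle v,(\log B-\log A)v\rangle$. For $r>0$, the rank-one resolvent formula gives
$$\big\langle v,[(A+r)^{-1}-(B+r)^{-1}]v\big\rangle=\frac{\frac34\langle v,B^{1/2}(B+r)^{-1}v\rangle^2}{1-\frac34\langle v,B(B+r)^{-1}v\rangle}\le\frac3{n^2}\Big(\sum_{j=1}^n\frac{\sqrt{b_j}}{b_j+r}\Big)^2 .$$
Integrate over $r$, reading $x/\sinh x$ as $1$ at $x=0$:
$$\langle v,(\log B-\log A)v\rangle\le\frac3{n^2}\sum_{j,k=1}^n\frac{j-k}{\sinh(j-k)}\le\frac3n\Big(1+2\int_0^\infty\frac{x\,dx}{\sinh x}\Big)=\frac3n\Big(1+\frac{\pi^2}2\Big).$$
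So the loss is at most $18\varepsilon^2/n\le72\varepsilon^2/m\le\delta$.

*Recovery error.* The first block of $R_\psi\hat\varphi$ is $|\xi'\rangle\langle\xi'|$, where
$$\xi'=A^{1/2}B^{-1/2}\xi=\sqrt{1-\varepsilon^2}\,\xi_0+\varepsilon v',\qquad v'\perp\xi_0,\qquad\|v'\|=\tfrac12 .$$
Testing this block against the contraction $|\xi_0\rangle\langle v|+|v\rangle\langle\xi_0|$ gives
$$\|\varphi-R_\psi\hat\varphi\|\ge\varepsilon\sqrt{1-\varepsilon^2}\ge\frac\varepsilon{\sqrt2}=\frac1{30}\min\{1,\sqrt{\delta m}\}.$$
This proves the first assertion.

For the second, apply the construction with $\lambda=\frac32$ and with $\delta/16$ in place of $\delta$. Call the resulting states $\varphi$ and $\mu$. Then $\psi=2\mu-\varphi$ is a state and $\varphi\le3\psi$, so $\ell_{\varphi,\psi}(t)=0$ for $t\ge3$. By (1), (2) and the first identity of (16) with $a=1$,
$$\frac\delta{16}\ge S(\varphi|\mu)-S(\hat\varphi|\hat\mu)=\int_0^3\frac{\ell_{\varphi,\psi}(t)}{t(1+t)^2}\,dt\ge\frac{S(\varphi|\psi)-S(\hat\varphi|\hat\psi)}{16}.$$
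So the pair $(\varphi,\psi)$ has loss at most $\delta$, while
$$\|\varphi-R_\mu\hat\varphi\|\ge\frac1{30}\sqrt{\frac\delta{16}\log\frac{24e}\delta}\ge\frac1{120}\sqrt{\delta\log(2e/\delta)}.\qquad∎$$
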